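\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\OM}{\mathbf{OMat}}
\newcommand{\PM}{\mathbf{Mat}^{+}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\theoremstyle{plain}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
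\newtheorem*{thmd}{Theorem D}

\begin{document}

\title{Oriented matroids, total positivity, and K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper relates the algebraic K-theory of matroids with signs to real topological K-theory. We show that $\pi_n(\Z\times BO)$ injects into the $n$th K-group of oriented matroids for all $n$, and we compute these K-groups for $n\le 6$. For a Dedekind domain $R$ with chosen real embeddings, we determine the entire K-theory space of positive $R$-matroids. It is the product of $\Omega^\infty\mathbb{S}$ and the homotopy fiber of the map from algebraic to real topological K-theory. For a number ring, the second factor contains the narrow class group in degree zero. For $R=\Z$, its homotopy is infinite cyclic in every odd degree $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The K-theory of matroids is built from two discrete operations, restriction and contraction. We show that when the matroids carry signs, these operations detect the topology of the orthogonal groups.

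\subsection{The K-theory of matroids}

Eppolito, Jun and Szczesny \cite{EJS} defined the K-theory of matroids by means of the Waldhausen construction for proto-exact categories \cite{DK}. They found $K_0=\Z^2$ and embedded the stable homotopy groups of spheres in the higher groups. Jun, Sistko and Wright \cite{JSW} extended the proto-exact structure to matroids with coefficients, and asked what else the K-groups contain. For ordinary matroids, Wittich \cite{Wi} recently proved that $K_1=\Z/2$, and conjectured that they contain nothing else in positive degrees.

For each kind $\mc M$ of matroid considered here, the K-theory of the ground sets splits off (Proposition \ref{split}). We write $\wt K(\mc M)$ for the complementary factor and $\wt K_n(\mc M)$ for its homotopy groups. Wittich's conjecture says that this factor is $\Z$ for ordinary matroids. With signs it is much larger.

\subsection{Oriented matroids and real K-theory}

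Let $\OM$ denote oriented matroids.

\begin{thma}[\S\ref{oriented}]
There is a map $\Z\times BO\to\wt K(\OM)$ which induces injections
\[ \pi_n(\Z\times BO)\hookrightarrow \wt K_n(\OM) \]
for all $n\ge0$. The map to $\wt K(\OM)$ from the K-theory of matroids over the discrete field $\R$ factors through it.
\end{thma}

In particular $K_{4j}(\OM)$ is infinite for every $j$.

\begin{thmb}[\S\ref{low}]
These injections are isomorphisms for $n\le6$. Thus $\wt K_0(\OM),\dots,\wt K_6(\OM)$ are
\[ \Z,\quad \Z/2,\quad \Z/2,\quad 0,\quad \Z,\quad 0,\quad 0. \]
\end{thmb}

We do not determine whether they are isomorphisms for $n>6$.

The idea of modeling real vector bundles by oriented matroids is due to Gelfand and MacPherson \cite{GM}. It has been studied through the MacPhersonian, the poset of oriented matroids under weak maps. Anderson and Davis \cite{AD} constructed spherical fibrations over this poset, and Giansiracusa \cite{Gi} obtained an infinite loop space from it. Weak maps, which imitate continuity, play no part in the definition of $K(\OM)$.

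\subsection{Positive matroids and relative K-theory}

Let $R$ be a Dedekind domain or a field, and let $\Sigma$ be a non-empty finite set of embeddings $R\hookrightarrow\R$. Roughly, a \emph{positive $R$-matroid} is a sequence of vectors in a projective $R$-module, all of whose subsequences define points of totally nonnegative Grassmannians \cite{Po} at each $\sigma\in\Sigma$. See Definition \ref{posdef}. For these objects, denoted $\PM_R$, we obtain a complete answer.

\begin{thmc}[\S\ref{positive}]
There is an equivalence
\[ K(\PM_R)\simeq \Omega^\infty\mathbb S\times \hofib\Big(K(R)\to\prod_{\sigma\in\Sigma}BO\Big), \]
in which the second factor is $\wt K(\PM_R)$.
\end{thmc}

The fiber is a form of Karoubi's relative K-theory \cite{Ka}, and Theorem C describes it using only finite sequences of vectors and their minors. One step of the proof is that the category of such sequences in $\Z^r$ has the homotopy type of $O(r)$. Combining Theorem C with known results on $K(R)$ gives:

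\begin{thmd}[\S\ref{arith}]
Write $K^+_n(R)=\wt K_n(\PM_R)$.
\begin{enumerate}
\item Let $R$ be the ring of integers of a number field with $r_1\geq 1$ real and $r_2$ complex places, and let $\Sigma$ consist of all real embeddings. Then $K_0^+(R)$ is the sum of $\Z$ and the narrow class group, and $K^+_n(R)$ has rank $r_1+r_2$ for every odd $n\ge3$.
\item $K_1^+(\Z)=0$, and $K_n^+(\Z)\cong\Z$ for every odd $n\ge3$. For even $n\ge2$, the group $K^+_n(\Z)$ is the odd-order part of $K_n(\Z)$. The Kummer--Vandiver conjecture holds if and only if $K^+_{4j}(\Z)=0$ for all $j\ge1$.
\item $K_n^+(\R)$ is a rational vector space for all $n\ge1$.
\end{enumerate}
\end{thmd}

Borger and Jun \cite{BJ} recovered the narrow class group from modules over the semiring of totally nonnegative integers, and part (1) is a counterpart in higher K-theory. Another precedent is the description by Parry and Sah \cite{PS} of the third homology of the discrete universal cover of $SL_2(\R)$ by positive cross-ratios. Contracting a complex of configurations by adding generic vectors is a standard device in the study of Grassmannian complexes \cite{BMS}. For positive sequences the new vectors can be chosen only locally, and this is the source of the orthogonal groups in Theorem C.

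\subsection{Outline of this paper}

Section \ref{theories} splits off the ground sets and describes $\wt K$ by flags of flats. Section \ref{oriented} proves Theorems A and B. Section \ref{convex} develops the linear algebra of positive matroids. Theorem C is proved in Section \ref{positive}, and Theorem D in Section \ref{arith}.

\section{Theories of matroids and their K-theory}\label{theories}

Equivalences and contractibility are meant in the weak sense. Realizations and pullbacks of spaces are homotopical, and topological categories may be replaced by their singular complexes. We use two standard results.

\begin{lem}[{\cite[Lemma 1.6.5]{Wa}}]\label{swallow}
Let $w$ be a subcategory of $\mc A$ containing all objects. Let $w\Fun([k],\mc A)$ be the category of chains $A_0\to\dots\to A_k$ and natural transformations with components in $w$. Then $B\mc A\simeq|k\mapsto Bw\Fun([k],\mc A)|$.
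\end{lem}

\begin{lem}[{\cite[Theorem A.3.1]{Lu}}]\label{cover}
Let $U$ be a functor from $\mc A^{op}$ to the poset of open subsets of a space $X$. Suppose that for each $x\in X$ the full subcategory $\{a : x\in U(a)\}$ is contractible. Then $\hocolim U\to X$ is an equivalence.
\end{lem}

The Waldhausen construction uses only restrictions, contractions and isomorphisms, so we axiomatize just these. Let $H$ be the trivial group or $\{\pm1\}$. A \emph{signed bijection} is a bijection together with an element of $H$ for each element of its source.

\begin{mydef}
A \emph{theory of matroids} $\mc M$ assigns to each finite set $E$ a set $\mc M(E)$, functorially for signed bijections, with $\mc M(\emptyset)$ a point. Each $M\in\mc M(E)$ has an underlying matroid, restrictions $M|S$ and contractions $M/C$. These are natural, lift the usual operations, and satisfy:
\begin{enumerate}
\item $M|E=M=M/\emptyset$, $(M|S)|S'=M|S'$, $(M/C)/C'=M/(C\cup C')$, and $(M|S)/C=(M/C)|(S\setminus C)$, whenever these are defined.
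\item On those $M$ for which a given $\Lambda\subseteq E$ consists of loops, deletion and contraction of $\Lambda$ agree and give a bijection onto $\mc M(E\setminus\Lambda)$.
\end{enumerate}
Let $\mc S_k\mc M$ be the groupoid of pairs $(E,M)$ with subsets $\emptyset=E_0\subseteq\dots\subseteq E_k=E$. The first face contracts $E_1$, the last restricts to $E_{k-1}$, and the others omit a subset. Degeneracies repeat a subset. Put $K(\mc M)=\Omega|\mc S_\bullet\mc M|$.
\end{mydef}

\begin{myeg}
Ordinary matroids, with $H$ trivial, give the K-theory of \cite{EJS}. Oriented matroids form a theory $\OM$ for either choice of $H$, according to whether reorientations count as isomorphisms. Our results hold for both choices. The theory $\mc Z$ of rank zero matroids is that of signed sets, and $K(\mc Z)\simeq\Omega^\infty\Sigma^\infty BH_+$ by the Barratt--Priddy--Quillen--Segal theorem.
\end{myeg}

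Let $\F_k=\F_k\mc M$ be the category of loopless $(E,M)$ with a chain of \emph{flats} $\emptyset=A_0\subseteq\dots\subseteq A_k=E$. A morphism to $(M',A'_\bullet)$ is an isomorphism of $M$ with a restriction of $M'$ under which each $A_i$ spans $A'_i$. The same faces and degeneracies make $\F_\bullet$ a simplicial category. Define
\[ \wt K(\mc M)=\Omega|B\F_\bullet\mc M|. \]

\begin{pro}\label{split}
There is a natural equivalence $|\mc S_\bullet\mc M|\simeq|\mc S_\bullet\mc Z|\times|B\F_\bullet\mc M|$. Hence $K(\mc M)\simeq\Omega^\infty\Sigma^\infty BH_+\times\wt K(\mc M)$.
\end{pro}

\begin{proof}
Let $Q\mc M$ be the category in which a morphism $N\to M$ consists of disjoint subsets $C,S$ of the ground set of $M$ and an isomorphism $N\cong(M/C)|S$. Edgewise subdivision gives $|\mc S_\bullet\mc M|\simeq BQ\mc M$, as in \cite[\S1.9]{Wa}. Define $\overline Q$ in the same way, with loopless objects and with $C$ a flat. Its composition is $(C,S)\circ(C',S')=(\cl(C\cup C'),S')$. Replacing $C$ by its closure and discarding loops defines a functor $\lambda:Q\mc M\to\overline Q$.

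\textit{Step 1: $\lambda$ and the ground set give an equivalence $BQ\mc M\to B\overline Q\times BQ\mc Z$.}
For a chain $\tau:[k]\to\overline Q$, let $Q_\tau$ be the category of its lifts $M_0\to\dots\to M_k$, with the natural transformations lying over identities. By Lemma \ref{swallow} it suffices that each $Q_\tau\to\Fun([k],Q\mc Z)$ be an equivalence on classifying spaces. We may check this after evaluating at $k$.

If $k=0$, then $Q_\tau$ is equivalent to $Q\mc Z$ by taking the set of loops. The functor in question is then disjoint union with a fixed set. This is an equivalence because $BQ\mc Z$ is a connected H-space.

If $k>0$, forgetting $M_0$ makes $Q_\tau$ cofibered over $Q_{d_0\tau}$, with pushforward given by composition. Fix $M_1$, and let $A$ be the flat contracted by $\tau(0)\to\tau(1)$, together with the loops of $M_1$. A lift of this morphism contracts a spanning subset $C$ of $A$, keeps a further subset $D\setminus C$ as loops, and deletes $A\setminus D$. So the fiber is equivalent to the poset of intervals $[C,D]$ of spanning subsets of $A$, ordered by inclusion. The relations $[C,D]\subseteq[C,A]\supseteq[A,A]$ contract this poset. Quillen's Theorem A and induction on $k$ complete the step.

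\textit{Step 2: $B\overline Q\simeq|B\F_\bullet|$.}
Let $w\subseteq\overline Q$ consist of the morphisms $(\emptyset,S)$ with $S$ spanning. A flag of flats
\[ \emptyset=C_k\subseteq\dots\subseteq C_0\subseteq D_0\subseteq\dots\subseteq D_k=E \]
gives the chain of minors $(M/C_i)|(D_i\setminus C_i)$. This is a simplicial functor $\F_{2k+1}\to w\Fun([k],\overline Q)$ from the edgewise subdivision of $\F_\bullet$.

Conversely, a chain whose composites $M_i\to M_k$ are $(C_i,S_i)$ gives a flag, with $D_i=\cl(C_i\cup S_i)$. All morphisms of $\overline Q$ are monic. So a morphism from this chain to the chain of a flag $(C'_\bullet,D'_\bullet)$ is determined by its last component. A given last component extends exactly when $C_i$ spans $C_i'$ and $D_i$ spans $D_i'$ for all $i$. Thus our functor has a left adjoint in each degree, and Lemma \ref{swallow} applies.
\end{proof}

\section{Algebraic K-theory of oriented matroids}\label{oriented}

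We refer to \cite{BLSWZ} for oriented matroids.

\subsection{Realization spaces}

A \emph{real matroid} on $E$ is a subspace $U\subseteq\R^E$. Equivalently, it is a spanning family $(v_e)_{e\in E}$ in the vector space $V=U^*$, up to isomorphism. For an oriented matroid $M$, let $\Real(M)$ be the set of subspaces realizing $M$, with its topology from the Grassmannian. Put
\[ \mc R(E)=\coprod_{M\in\OM(E)}\Real(M), \]
a topological disjoint union. Restriction and contraction are continuous on $\mc R(E)$. Its singular $p$-simplices therefore form a theory of matroids for each $p$. We apply Section \ref{theories} for each $p$ and then realize. The theory for $p=0$ is that of matroids over the discrete field $\R$, and its map to $\OM$ factors through $\mc R\to\OM$. So the next proposition supplies the map and the factorization in Theorem A.

\begin{pro}\label{strata}
The vector bundle $V$ induces equivalences $B\F_1\mc R\simeq\coprod_rBO(r)$ and $\wt K(\mc R)\simeq\Z\times BO$.
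\end{pro}

\begin{proof}
Let $\mc V_\bullet$ be the Waldhausen construction of real vector spaces, with the usual topology on isomorphisms. Parabolic subgroups retract onto their Levi subgroups. Hence $B\mc V_k\simeq(\coprod BO(r))^k$ and $\Omega|B\mc V_\bullet|\simeq\Z\times BO$. Taking spans of flats gives a simplicial map $B\F_\bullet\mc R\to B\mc V_\bullet$.

The homotopy fiber over a flag $V_1\subseteq\dots\subseteq V_k=V$ is $B\mc E$, where $\mc E$ is the following topological category. Its objects are the finite families of non-zero vectors of $V$ that contain a spanning set of each $V_i$. They are topologized separately for each oriented matroid with its flag of flats. Its morphisms are the signed inclusions of families. We must show that $B\mc E$ is contractible. The underlying discrete category $\mc E^\delta$ is contractible, by $u\to u\sqcup u_0\leftarrow u_0$.

Call $u$ \emph{generic for} $v$ if no subfamily of $v\sqcup u$ gains rank when the $u_j$ are moved, each within the smallest $V_i$ containing it. Equivalently, the matroid of $v\sqcup u$ arises from that of $v$ by adding the $u_j$ freely to the corresponding flats. This condition passes to subobjects of $u$ and of $v$. For fixed $u$ it is open in $v$, since the maximal ranks depend only on the flagged matroid of $v$. On this open set the matroid of $v\sqcup u$ is locally constant, and hence so is its oriented matroid.

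Let $\mc E'\subseteq\mc E\times\mc E^\delta$ be the full subcategory of pairs $(v,u)$ with $u$ generic for $v$. Given $v$ and finitely many such $u$, there is a single $u'$ generic for every $v\sqcup u$. Then each $u\sqcup u'$ is generic for $v$. The maps $u\to u\sqcup u'\leftarrow u'$ show that the category of all $u$ generic for $v$ is contractible. Applying Lemma \ref{cover} to each space in the nerve of $\mc E$, we find that $B\mc E'\to B\mc E$ is an equivalence. On the other hand, the continuous natural transformations $v\to v\sqcup u\leftarrow u$ factor this map, up to homotopy, through $B\mc E^\delta$. So $B\mc E$ is contractible.
\end{proof}

\subsection{Proof of Theorem A}

It remains to prove injectivity. We construct a map $\wt K(\OM)\to\Z\times B\mathrm{Top}$. The use of subdivisions to describe bundles follows an idea found in \cite{Mn}.

Let $P$ be the face poset of a regular cell decomposition of a sphere, possibly empty. Its order complex $|P|$ has a carrier map $|P|\to P$. Define a category $\mc A$ with these posets as objects. A morphism $P\to P'$ is a map $P'\to P$ that is covered by some homeomorphism $|P'|\to|P|$.

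The covering homeomorphisms form a torsor under the group of homeomorphisms of $|P|$ that preserve every cell. This group is contractible, by the Alexander trick and induction over skeleta. So including the homeomorphism in the data of a morphism gives a topological category $\mc A'$ with $B\mc A'\simeq B\mc A$. Both categories are monoidal under ordinal sum of posets, which corresponds to the join of spheres. Open cones turn joins into products. We obtain an $E_1$-map $B\mc A\to\coprod_rB\mathrm{Top}(r)$, where $\mathrm{Top}(r)$ is the homeomorphism group of $\R^r$.

For a loopless oriented matroid $M$, let $P(M)$ be its poset of non-zero covectors. We use the topological representation theorem in the following form \cite[\S\S4.3, 5.1, 5.2]{BLSWZ}. The poset $P(M)$ is an object of $\mc A$. Moreover, let $Y\ne0$ be a covector of a restriction $M|S$. Then the cells $X$ with $X|_S\le Y$ form a closed ball, whose interior is the union of the cells with $X|_S=Y$.

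Let $(M,A_\bullet)\in\F_k\OM$ have successive minors $M_i=(M|A_i)/A_{i-1}$, and let $M$ be a spanning restriction of $M'$. For $X\in P(M')$, take the least $i$ with $X|_{A_i}\ne0$. The restriction of $X$ to $A_i\setminus A_{i-1}$ lies in $P(M_i)$, and we call it the \emph{leading term} of $X$. This defines a map
\begin{equation}\label{leading}
P(M')\longrightarrow P(M_1)*\dots*P(M_k)
\end{equation}
to the ordinal sum, with earlier summands placed above later ones. By the statement just quoted, applied to $S=A_i$, its fibers are the open cells of a regular decomposition of $|P(M')|$. The face poset of that decomposition is the target of \eqref{leading}. So \eqref{leading} defines a morphism of $\mc A$.

A covector vanishes on a flat if and only if it vanishes on a spanning subset. It follows that the maps \eqref{leading} are compatible with composition, both of spanning inclusions and of refinements of flags. Therefore $(M,A_\bullet)\mapsto(P(M_1),\dots,P(M_k))$ is a functor from the Grothendieck construction of $\F_\bullet\OM$ to that of the bar construction $k\mapsto\mc A^k$. By Thomason's theorem \cite{Th} it induces
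\[ \wt K(\OM)\longrightarrow\Omega B(B\mc A)\longrightarrow\Z\times B\mathrm{Top}. \]

For $U\in\Real(M)$, barycentric subdivision gives a homeomorphism from $|P(M)|$ to the sphere of rays in $U$, depending continuously on $U$. For a spanning restriction, the coordinate projection $U'\to U$ covers restriction of covectors. These homeomorphisms lift $\F_1\mc R\to\mc A$ to $\mc A'$, and they identify the resulting sphere bundle with that of $U=V^*$. By Proposition \ref{strata}, the composite
\[ BO(r)\to\Z\times BO\to\wt K(\OM)\to\Z\times B\mathrm{Top} \]
is thus the usual forgetful map, for every $r$. The map $\pi_nBO\to\pi_nB\mathrm{Top}$ is injective. On the infinite cyclic groups this follows from the topological invariance of rational Pontryagin classes \cite{No}. On the groups $\Z/2$ it follows from the injectivity of the $J$-homomorphism \cite{Ad}. This proves Theorem A. \qed

\subsection{Low degrees}\label{low}

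\begin{lem}\label{small}
$\Real(M)$ is non-empty if $M$ has at most seven elements, and contractible if $M$ has at most six.
\end{lem}

\begin{proof}
This is well known, and we include the argument. By duality, assume that the rank is at most the corank. In rank at most two, fix a basis. A realization is then given by lengths and by slopes in a prescribed order, so $\Real(M)$ is an open cell. In rank three, all oriented matroids on at most eight elements are realizable \cite{GP}.

There remains rank three on six elements. Choose an element $e$ that is not a coloop. The space $\Real(M\setminus e)$ is contractible, since $M\setminus e$ has corank two. Among any three pairs of its five elements, two pairs overlap. So the matroid determines which triples of spanned planes share a line. The arrangement of spanned planes therefore has constant oriented matroid over $\Real(M\setminus e)$. The cell in which $v_e$ must lie is non-empty for one realization, hence for all. Thus $\Real(M)$ is an open subset of a vector bundle over $\Real(M\setminus e)$ with non-empty convex fibers, and is contractible.
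\end{proof}

\begin{proof}[Proof of Theorem B]
Filter $|\mc S_\bullet\mc M|$ by the size of the ground set. Ordered partitions of $\{1,\dots,n\}$ into possibly empty blocks are the simplices of $(S^1)^{\wedge n}$ other than the base point. So the $n$th quotient is the homotopy orbit space
\[ \big(\mc M(\{1,\dots,n\})_+\wedge S^n\big)_{h(H\wr\mathfrak S_n)}. \]
Compare $\mc R$ with $\OM$. By Lemma \ref{small}, the map on $n$th quotients is an equivalence for $n\le6$. Its relative homology vanishes in degrees at most $7$ for $n=7$, by the same lemma, and trivially for $n\ge8$. Now $|\mc S_\bullet\mc R|\to|\mc S_\bullet\OM|$ is a map of connected H-spaces under direct sum, so it is $7$-connected. By Propositions \ref{split} and \ref{strata}, the injections of Theorem A are surjective for $n\le6$.
\end{proof}

\section{Convex sequences and positive matroids}\label{convex}

For a sequence $v$ and a set of indices $I$, we write $v_I$ for the subsequence, or for its wedge product in increasing order. We write $I_{<j}$ and $I_{>j}$ for the parts of $I$ before and after $j$.

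\begin{mydef}
A finite sequence in a real vector space is \emph{nonnegative} if all the bases of its span that occur as subsequences define the same orientation. It is \emph{convex} if every subsequence is nonnegative.
\end{mydef}

For example, points in order along a moment curve form a convex sequence. If $x,y$ are independent, then $(x,y,-x)$ is nonnegative but not convex.

\begin{lem}\label{skew}
Let $v$ be convex and $v_j\notin\langle v_S\rangle$. Then $\langle v_S\rangle=\langle v_{S_{<j}}\rangle\oplus\langle v_{S_{>j}}\rangle$, and $|B_{>j}|=\rk S_{>j}$ for every basis $B$ of $S$.
\end{lem}

\begin{proof}
Both $v_S$ and $v_{S\cup j}$ are nonnegative, so the parity of $|B_{>j}|$ does not depend on $B$. A basis exchange alters this number by at most one, so it is constant. Its maximum over all $B$ is $\rk S_{>j}$, and its minimum is $\rk S-\rk S_{<j}$.
\end{proof}

For a set $C$ of indices, define a sequence $v/C$ in the quotient by $\langle v_C\rangle$:
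\begin{equation}\label{twist}
(v/C)_j=(-1)^{\rk C_{>j}}\,\bar v_j\qquad(j\notin C).
\end{equation}

\begin{lem}\label{contract}
If $v$ is convex, then $v/C$ is convex, and $(v/C)/C'=v/(C\cup C')$.
\end{lem}

\begin{proof}
Let $C_0$ be a basis of $C$, and let $B$ be a basis of a subsequence $S$ of $v/C$. By Lemma \ref{skew},
\[ v_{C_0\cup B}=v_{C_0}\wedge\bigwedge_{j\in B}(-1)^{\rk C_{>j}}v_j. \]
Since $v_{C\cup S}$ is nonnegative, all such $B$ define the same orientation.

For the second claim we need only consider $v_j\notin\langle v_{C\cup C'}\rangle$. Lemma \ref{skew} splits $\langle v_C\rangle\subseteq\langle v_{C\cup C'}\rangle$ compatibly into parts before and after $j$. Hence $\rk(C\cup C')_{>j}$ is the sum of $\rk C_{>j}$ and the rank of $C'_{>j}$ in $v/C$.
\end{proof}

Let $R$ and $\Sigma$ be as in the introduction, and let $F$ be the fraction field of $R$. A \emph{lattice} is a finitely generated projective $R$-module $L$. Put $L_\sigma=L\otimes_\sigma\R$. The \emph{span} of a subset of $L$ will mean the intersection of $L$ with its $F$-linear span, which is a direct summand. A sequence in $L$ is convex if it is convex in every $L_\sigma$.

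\begin{mydef}\label{posdef}
A \emph{positive $R$-matroid} on $E$ is an isomorphism class of triples $(L,v,<)$. Here $L$ is a lattice, $v:E\to L$ is a spanning family, and $<$ is a total order on $\{e : v_e\ne0\}$ for which $v$ is convex. Restriction passes to a subfamily and its span. Contraction passes to the quotient lattice, with the signs \eqref{twist}.
\end{mydef}

By Lemma \ref{contract} this is a theory of matroids $\PM_R$, with $H$ trivial. Define $M\oplus M'$ by concatenating the sequences in $L\oplus L'$. This operation is associative and commutes with minors. Indeed, contracting $C'$ in $M'$ multiplies all vectors of $M$ by the same sign $(-1)^{\rk C'}$, which does not change the isomorphism class.

We next study how a convex sequence can be continued. Let $v$ be convex in a real vector space $V$ of dimension $r\ge1$, and let its span have codimension $d$. For $m\ge d$, call $u\in V^m$ a \emph{tail} of $v$ if the products
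\[ v_I\wedge u_J\qquad(v_I\text{ independent},\ |I|+|J|=r) \]
are all non-zero and define the same orientation. Tails form an open set $T_m(v)\subseteq V^m$. Write $\Fr(V)$ for the space of ordered bases of $V$.

\begin{lem}\label{tails}
\begin{enumerate}
\item If $u\in T_m(v)$, then $(v,u)$ is convex and spans $V$. Its independent subsequences are the $(v_I,u_J)$ with $v_I$ independent and $|I|+|J|\le r$.
\item The map $T_m(v)\to\Fr(V/\langle v\rangle)$, $u\mapsto(\bar u_1,\dots,\bar u_d)$, is an equivalence.
\item Let $u\in T_m(v)$ with $m\ge r$, and put $x=\sum_{j=1}^r(-\epsilon)^{j-1}u_j$. Then $(x,u)\in T_{m+1}(v)$ for all small $\epsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $m\ge d$, each such pair $(I,J)$ can be enlarged to one of size $r$. This identifies the independent subsequences. A subsequence $(v_S,u_J)$ that spans $V$ is nonnegative by the definition of a tail. Otherwise its bases are the $(v_B,u_J)$ with $B$ a basis of $S$, and it is nonnegative because $v_S$ is.

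(2) The space $T_d(v)$ consists of all lifts of bases of $V/\langle v\rangle$. By a partition of unity, it suffices to show that $T_{m+1}(v)\to T_m(v)$ has non-empty convex fibers. Put $w=(v,u)$, and orient $V$ by $w$. The fiber over $u$ is the convex set of $x$ with $w_I\wedge x>0$ for all independent $I$ of size $r-1$.

Choose a basis $b_1,\dots,b_r$ from $w$ greedily, starting at its last term, and put $x=\sum_j(-\epsilon)^{j-1}b_j$. Given $I$, let $j$ be least with $b_j\notin\langle w_I\rangle$. The terms of $w$ after $b_j$ span $\langle b_1,\dots,b_{j-1}\rangle\subseteq\langle w_I\rangle$. Lemma \ref{skew}, applied to all terms lying in $\langle w_I\rangle$, shows that exactly $j-1$ elements of $I$ come after $b_j$. So the lowest order term $(-\epsilon)^{j-1}w_I\wedge b_j$ of $w_I\wedge x$ is positive.

(3) Let $v_I$ be independent and $|I|+|J|=r-1$. If $j$ is the least index outside $J$, then $j\le r$. The lowest order term of $v_I\wedge x\wedge u_J$ is $\epsilon^{j-1}v_I\wedge u_{J\cup j}$, which has the required orientation.
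\end{proof}

Let $\mc C(V)$ be the topological category of convex spanning sequences in $V$. Sequences of length $n$ carry the subspace topology from $V^n$. Morphisms are the order-preserving injections that exhibit one sequence as a subsequence of another.

\begin{lem}\label{topological}
The space $B\mc C(V)_{hGL(V)}$ is contractible. Hence the inclusion $\Fr(V)\to B\mc C(V)$ is an equivalence.
\end{lem}

\begin{proof}
Let $\mc D$ be the category of ordered sets $\{1,\dots,n\}$ with $n\ge r$ and order-preserving injections. Concatenation with a fixed object shows that $\mc D$ is contractible. Fix a chain in $\mc D$ ending at $n$. The chains of $\mc C(V)$ above it form a principal $GL(V)$-bundle over a subspace $Y$ of the Grassmannian, and
\[ Gr^{>0}(r,n)\subseteq Y\subseteq Gr^{\ge0}(r,n). \]
It suffices to show that $Y$ is contractible. This is clear if $r=0$. Otherwise $Gr^{>0}(r,n)$ is the space of tails of length $n-r$ of a fixed basis, so it is contractible by Lemma \ref{tails}.

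We now use the classical smoothing by a Gaussian kernel. The $n\times n$ matrix $A_t=(t^{(i-j)^2})$ is the identity at $t=0$. For $0<t<1$ its minors are positive multiples of generalized Vandermonde determinants, and so are positive. By the Cauchy--Binet formula, $v\mapsto vA_t$ then carries $Gr^{\ge0}$ into $Gr^{>0}$. This homotopy shows that $Gr^{>0}(r,n)\subseteq Y$ is an equivalence.
\end{proof}

\section{Algebraic K-theory of positive matroids}\label{positive}

\subsection{Convex sequences in a lattice}

Let $\mc P(L)$ be the \emph{discrete} category of convex spanning sequences of non-zero vectors in a lattice $L$, with inclusions of subsequences as morphisms. Let $W\subseteq L$ be a summand and $a\in\mc P(W)$. Let $\mc P_a\subseteq\mc P(L)$ be the full subcategory of sequences whose terms in $W$ form exactly the sequence $a$.

\begin{pro}\label{key}
The functor $v\mapsto v/a$ induces an equivalence
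\[ B\mc P_a\longrightarrow\prod_{\sigma\in\Sigma}B\mc C((L/W)_\sigma). \]
In particular, taking $W=0$, we have $B\mc P(L)\simeq O(r)^\Sigma$, where $r=\rk L$.
\end{pro}

\begin{proof}
Put $d=\rk L/W$. If $d=0$, both sides are contractible, so assume $d\ge1$. Then no term of a tail of $a$ lies in $W_\sigma$. Taking tails in each $L_\sigma$, put
\[ X=\prod_\sigma T_r(a),\qquad U(v)=\prod_\sigma T_r(v)\subseteq X\quad(v\in\mc P_a). \]
The open sets $U(v)$ shrink as $v$ grows. They are contractible by Lemma \ref{tails}(2).

We check the hypothesis of Lemma \ref{cover}. Fix $u\in X$ and a finite, possibly empty, set of objects $v$ with $u\in U(v)$. Consider those $u'\in\prod_\sigma L_\sigma^r$ for which $(u',u)$ is a tail of $a$ and of each of these $v$, at every $\sigma$. They form an open set, stable under positive scalars. It is non-empty by $r$ applications of Lemma \ref{tails}(3).

Distinct embeddings are linearly independent, so $L$ spans $\prod_\sigma L_\sigma$ over $\R$. Hence $L\otimes\Q$ is dense in this product. After clearing denominators we may therefore take $u'\in L^r$. By Lemma \ref{tails}(1), the sequences $(v,u')$ and $(a,u')$ lie in $\mc P_a$ and have $u$ as a tail. The natural inclusions
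\[ v\longrightarrow(v,u')\longleftarrow(a,u') \]
contract the chosen finite subcategory inside $\{v : u\in U(v)\}$. The latter category is thus contractible.

Let $\mc H$ be the topological category of pairs $(v,u)$ with $u\in U(v)$, in which morphisms enlarge $v$ and fix $u$. Then $B\mc H=\hocolim U$, and we have shown that both projections $B\mc P_a\leftarrow B\mc H\to X$ are equivalences. On $\mc H$ there are continuous natural transformations
\[ v/a\longrightarrow(v,u)/a\longleftarrow(\bar u_1,\dots,\bar u_d) \]
of functors to $\prod_\sigma\mc C((L/W)_\sigma)$. No signs occur on the right, because $u$ comes after $a$. The right-hand functor is an equivalence by Lemmas \ref{tails}(2) and \ref{topological}. Hence so is the left-hand one.
\end{proof}

For a flag of summands $0=L_0\subseteq\dots\subseteq L_k=L$, let $\mc P(L_\bullet)\subseteq\mc P(L)$ be the full subcategory of sequences containing a spanning set of each $L_i$.

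\begin{pro}\label{flags}
Taking successive minors gives an equivalence $B\mc P(L_\bullet)\to\prod_iB\mc P(L_i/L_{i-1})$.
\end{pro}

\begin{proof}
Put $W=L_{k-1}$. Keeping only the terms in $W$ makes $\mc P(L_\bullet)$ fibered over $\mc P(L_0\subseteq\dots\subseteq W)$, with fibers $\mc P_a$. Base change along $a'\to a$ deletes the terms of $a$ outside $a'$. By Lemma \ref{skew} this does not change $v/a$. Each functor $\mc P_a\to\mc P(L/W)$ is an equivalence, by Proposition \ref{key} for $W\subseteq L$ and for $0\subseteq L/W$. By \cite{Th},
\[ B\mc P(L_\bullet)\simeq B\mc P(L_0\subseteq\dots\subseteq W)\times B\mc P(L/W). \]
Now use induction on $k$.
\end{proof}

\subsection{Group completion}

For a monoid $Z$ write $Z^\gp=\Omega BZ$. Given $e\in Z$, write $Z_\infty$ for the telescope of right multiplication by $e$. The next lemma is a variant of the argument of \cite{MS}. It does not require homotopy commutativity.

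\begin{lem}\label{completion}
Let $Z\to T$ be a map of $E_1$-monoids, with $T$ grouplike and $\pi_0Z$ commutative. Suppose that for some $e\in Z$ the map $Z_\infty\to T_\infty\simeq T$ is an integral homology isomorphism. Then $Z^\gp\to T$ is an equivalence.
\end{lem}

\begin{proof}
The monoid $Z$ acts on both telescopes from the left, and $(Z_\infty)_{hZ}$ is contractible. Hence $T_{hZ}$ is acyclic. This space is the homotopy fiber of $BZ\to BT$. Its fundamental group is perfect, and is a central extension of a subgroup of the abelian group $\pi_1BZ$. So that group is trivial, and the fiber is contractible.
\end{proof}

\begin{proof}[Proof of Theorem C]
Loopless positive matroids have no non-trivial automorphisms, and we identify isomorphic ones. Then $\F_\bullet\PM_R$ is a simplicial strict monoidal category under $\oplus$. Put $Z_k=B\F_k\PM_R$. By Proposition \ref{split}, we must identify $\Omega|Z_\bullet|$ with the stated fiber.

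\textit{Step 1: two Cartesian squares.}
Represent each positive matroid by a lattice $L\subseteq F^r$ in such a way that its lexicographically first basis is the standard one. This choice is compatible with $\oplus$. Let $\mc L_k$ be the monoidal groupoid of lattices of full rank in some $F^r$, equipped with a $k$-step flag of summands. The homotopy fiber of $Z_k\to B\mc L_k$ over $L_\bullet$ is $B\mc P(L_\bullet)$. Consider the monoids
\[ G=\coprod_rBGL_r(\R),\qquad N=\coprod_rB\mc C(\R^r)_{hGL_r(\R)}, \]
with the usual topology on $GL_r(\R)$. Lemma \ref{topological} gives $N\simeq\mathbb N$. We have squares
\[
\xymatrix{Z_k\ar[r]\ar[d]&Z_1^k\ar[d]\\ B\mc L_k\ar[r]&(B\mc L_1)^k}
\qquad\qquad
\xymatrix{Z_1\ar[r]\ar[d]&N^\Sigma\ar[d]\\ B\mc L_1\ar[r]&G^\Sigma.}
\]
They are homotopy Cartesian, by Propositions \ref{flags} and \ref{key} respectively. The second is a commutative square of monoids. Define $T$ to be the pullback of grouplike monoids
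\[ T=(B\mc L_1)^\gp\times_{(G^\gp)^\Sigma}(N^\gp)^\Sigma=K(R)\times_{(\Z\times BO)^\Sigma}\Z^\Sigma. \]
This is the fiber in the theorem. The successive minors and the second square give monoid maps $Z_k\to Z_1^k\to T^k$.

\textit{Step 2: $Z_k^\gp\to T^k$ is an equivalence.}
The first square commutes by the natural identification of the lattice of the $i$th minor with $L_i/L_{i-1}$. Because of the signs \eqref{twist}, this identification need not respect $\oplus$. Let $e\in Z_k$ be the standard basis of $R^{2k}$ with the flag $R^2\subseteq R^4\subseteq\cdots$. The identification does respect $x\mapsto x\oplus e$. Indeed, each flat in the flag of $e$ is an initial segment of $e$ of even rank, so it contributes no signs.

We may therefore take telescopes along $e$ in both squares. Filtered homotopy colimits commute with pullbacks, so
\[ (Z_k)_\infty\simeq(B\mc L_k)_\infty\times_{(\Z\times BO)^{\Sigma\times k}}\Z^{\Sigma\times k}. \]
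Thus $(Z_k)_\infty\to T^k$ is a base change of $(B\mc L_k)_\infty\to K(R)^k$.

The groupoid $\mc L_k$ is equivalent to that of finitely generated projective modules over the ring $\Lambda$ of upper triangular $k\times k$ matrices over $R$. The flag of $e$ is a free module. Hence $(B\mc L_k)_\infty\simeq K_0(\Lambda)\times BGL(\Lambda)$. Its map to $K(\Lambda)$ is the plus construction, and $K(\Lambda)\simeq K(R)^k$ by Quillen's additivity theorem. So $(B\mc L_k)_\infty\to K(R)^k$ has acyclic homotopy fibers, and its base change is a homology isomorphism.

By Propositions \ref{key} and \ref{flags}, the set $\pi_0Z_k$ classifies flags together with an orientation of each $(L_i/L_{i-1})_\sigma$. Flags split, and every non-zero lattice has an automorphism of determinant $-1$. So $\pi_0Z_k$ is commutative, and Lemma \ref{completion} applies.

\textit{Step 3: realization.}
Since $Z_0$ is a point, $|Z_\bullet|$ is a connected monoid. Realization commutes with $B$, and with $\Omega$ on connected spaces. Hence $|Z_\bullet|\simeq|Z_\bullet|^\gp\simeq|Z_\bullet^\gp|$. By Step 2, the Segal maps $Z_k^\gp\to(Z_1^\gp)^k$ are equivalences. The resulting product on $\pi_0Z_1^\gp$ agrees with $\oplus$, by the Eckmann--Hilton argument, so it is a group law. Therefore $\Omega|Z_\bullet|\simeq Z_1^\gp\simeq T$.
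\end{proof}

\section{Positive matroids over number rings}\label{arith}

By Theorem C there is, for $n\ge1$, an exact sequence
\begin{equation}\label{les}
K_{n+1}(R)\to(\pi_{n+1}BO)^\Sigma\to K_n^+(R)\to K_n(R)\to(\pi_nBO)^\Sigma.
\end{equation}
The results on $K_*(R)$ quoted below without another reference can be found in \cite[Chapters IV and VI]{We2}.

\begin{proof}[Proof of Theorem D]
(1) The group $K_0^+(R)$ is the group completion of $\pi_0Z_1$, the monoid of lattices oriented at each real place. By Steinitz's theorem, a non-zero oriented lattice is classified by its rank and the narrow class of its determinant. This gives $K_0^+(R)$.

By theorems of Quillen and Borel, $K_n(R)$ is finitely generated, and is finite for even $n\ge2$. For odd $n\ge3$ its rank is $r_1+r_2$ if $n\equiv1\pmod4$, and $r_2$ if $n\equiv3\pmod4$. The term $(\pi_{n+1}BO)^\Sigma$ in \eqref{les} is finite in the first case and has rank $r_1$ in the second.

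(2) The maps $K_n(\Z)\to\pi_nBO$ are isomorphisms for $n=1,2$, so $K_1^+(\Z)=0$. Let $n\ge2$. The groups are finitely generated, and we treat each prime separately.

After $2$-completion, the square
\[ \xymatrix{K(\Z[1/2])\ar[r]\ar[d]&\Z\times BO\ar[d]\\ K(\mathbb F_3)\ar[r]&\Z\times BU} \]
is homotopy Cartesian \cite{We1,RW}. By Quillen's calculation for finite fields, the lower map has fiber $U$. The groups $K_m(\mathbb F_2)$ have odd order for $m\ge1$. So localization gives $K_n^+(\Z)\otimes\Z_2\cong\pi_nU\otimes\Z_2$. This is $\Z_2$ for odd $n$ and zero for even $n$.

Let $p$ be odd. If $n\not\equiv3\pmod4$, then \eqref{les} gives $K_n^+(\Z)_{(p)}\cong K_n(\Z)_{(p)}$. For $n\equiv1\pmod 4$ this group is $\Z_{(p)}$.

Let $n=4j-1$ and put $D=\Q_p/\Z_p$. The group $K_{4j}(\Z;D)$ is the $p$-primary part of $K_{4j-1}(\Z)$. It is detected by the $e$-invariant, so it injects into $\pi_{4j}(BU;D)$ and hence into $\pi_{4j}(BO;D)$. Since $\pi_{4j+1}(BO;D)=0$, we get $\pi_{4j}(T;D)=0$. Thus $K^+_{4j-1}(\Z)$ has no $p$-torsion, and it has rank one by (1).

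Finally, the Kummer--Vandiver conjecture is equivalent to the vanishing of the odd torsion in $K_{4j}(\Z)$ for all $j\geq 1$, by a theorem of Kurihara \cite[\S VI.10]{We2}.

(3) The map $BGL(\R)^+\to BO$ is an isomorphism on homotopy groups with finite coefficients \cite{Su}. Its fiber is the identity component of $T$, whose homotopy groups are therefore uniquely divisible.
\end{proof}

\end{document}
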